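\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\qed}{\hfill\ensuremath{\square}}
\newcommand{\pf}{\noindent{\sl Proof}. \ }
\newcommand{\p}{\partial}
\newcommand{\pb}{\overline{\partial}}
\newcommand{\ol}{\overline}
\newcommand{\Cbb}{\mathbb{C}}
\newcommand{\Rbb}{\mathbb{R}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Kcal}{\mathcal{K}}
\newcommand{\Bu}{{\bf u}}
\newcommand{\Bx}{{\bf x}}
\newcommand{\Bn}{{\bf n}}
\newcommand{\GO}{\Omega}
\newcommand{\en}{\epsilon_{\rm near}}
\newcommand{\ef}{\epsilon_{\rm far}}
\newcommand{\BMO}{{\rm BMO}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\newcommand{\beq}{\begin{equation}}
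\newcommand{\eeq}{\end{equation}}

\begin{document}
\title{Optimal stability for coated inclusions nearly neutral to bulk strain fields in two dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider coated inclusions with Lipschitz boundaries in two dimensional isotropic elasticity which disturb a uniform bulk field only slightly. If the disturbance is at most $\epsilon$ throughout the matrix, we show that the inclusion differs from a pair of concentric disks by an area of at most $C/|\log\epsilon|$. If this is known only at a distance from the inclusion, the bound is $C/\log|\log\epsilon|$, and it improves to $C/|\log\epsilon|$ when the shell and the matrix have the same shear modulus. Each of the three rates is optimal. In particular, the double logarithm cannot be avoided when these two shear moduli differ.
\end{abstract}

\section{Introduction}

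A core can sometimes be hidden from a uniform field by a shell of another material, so that the field in the surrounding matrix is the same as if nothing had been inserted. The coated inclusion is then said to be neutral. Coated disks and balls are the classical examples, and the assemblages of Hashin \cite{Hashin} and Hashin and Rosen \cite{HR} are built from them; see \cite{Milton}.

Neutrality severely restricts the shape. In conductivity, a coated inclusion neutral to all uniform fields consists of confocal ellipsoids, which are concentric balls if the matrix is isotropic. In the plane this is due to Milton and Serkov \cite{MS} and Kang and Lee \cite{KL}. After a partial result in three dimensions \cite{KLS}, it was recently proved in all dimensions by Ji, Kang and Lee \cite{JKL}. Approximate neutrality is more flexible. One can cancel finitely many multipoles of the disturbance \cite{AKLL}, and this can be done with non-circular shapes \cite{KLiS, Choi}. So it is natural to ask how far from concentric disks a nearly neutral inclusion can be.

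We answer this question for the bulk field in planar elasticity. Let $D$ and $\GO$ be bounded simply connected Lipschitz domains with $\ol D\subset\GO$. The shear and bulk moduli $(\mu,\kappa)$ take positive constant values $(\mu_c,\kappa_c)$ in the core $D$, $(\mu_s,\kappa_s)$ in the shell $\GO\setminus\ol D$, and $(\mu_m,\kappa_m)$ in the matrix. The displacement $\Bu$ solves
\beq\label{main}
\begin{cases}
\dv\big((\kappa-\mu)(\dv\Bu){\bf I}+\mu(\nabla\Bu+\nabla\Bu^T)\big)=0 &\text{in }\Rbb^2,\\
\Bu(\Bx)-\Bx=O(|\Bx|^{-1}) &\text{as }|\Bx|\to\infty,
\end{cases}
\eeq
and $(\GO,D)$ is neutral to the bulk field if $\Bu(\Bx)=\Bx$ outside $\GO$. Kang \cite{Kang} proved that $D$ and $\GO$ are then concentric disks, provided that
\beq\label{hypo}
\mu_c\ne\mu_s,\qquad \kappa_m\ne\kappa_s,
\eeq
and that $\kappa_c<2\kappa_s+\mu_s$. We assume only \eqref{hypo}, and we replace exact neutrality by approximate neutrality.

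For $L\ge1$, let $\Kcal(L)$ be the set of pairs $(\GO,D)$ as above such that $\GO\subset B(0,2)$, $\dist(D,\p\GO)\ge1/L$, and each of the two domains coincides, within distance $1/L$ of any of its boundary points and in suitably rotated coordinates, with the region above the graph of an $L$-Lipschitz function. Every Lipschitz pair belongs to some $\Kcal(L)$ after a dilation. We measure the disturbance by
$$
\en=\sup_{\Bx\notin\GO}|\Bu(\Bx)-\Bx|,\qquad \ef=\sup_{|\Bx|\ge3}|\Bu(\Bx)-\Bx|,
$$
and the distance from concentric disks by
$$
\delta(\GO,D)=\inf_{b,r,r'}\big(|D\triangle B(b,r)|+|\GO\triangle B(b,r')|\big),
$$
where $|\cdot|$ is the area and $\triangle$ the symmetric difference. Our main result is as follows.

\begin{thm}\label{thm:stab}
Assume \eqref{hypo}. There are positive constants $C$ and $\epsilon_0$, depending only on $L$ and the moduli, such that the following hold for all $(\GO,D)\in\Kcal(L)$.
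\begin{itemize}
\item[(i)] If $\en\le\epsilon_0$, then $\delta(\GO,D)\le C/|\log\en|$.
\item[(ii)] If $\ef\le\epsilon_0$, then $\delta(\GO,D)\le C/\log|\log\ef|$.
\item[(iii)] If $\ef\le\epsilon_0$ and $\mu_m=\mu_s$, then $\delta(\GO,D)\le C/|\log\ef|$.
\end{itemize}
\end{thm}

The right-hand sides are read as $0$ when the disturbance vanishes. That case gives the theorem of \cite{Kang} without the condition $\kappa_c<2\kappa_s+\mu_s$. The proof shows that the disks can be taken with area ratio
\beq\label{gamma}
\gamma=\frac{(\mu_s+\kappa_m)(\kappa_s-\kappa_c)}{(\mu_s+\kappa_c)(\kappa_s-\kappa_m)},
\eeq
and that the disturbance can be small only if $\gamma>1$, that is, if $\kappa_m$ lies strictly between $\kappa_c$ and $\kappa_s$. For all such moduli the rates are optimal.

\begin{thm}\label{thm:sharp}
Suppose that $\kappa_m$ lies strictly between $\kappa_c$ and $\kappa_s$. There are $L\ge1$ and $c>0$ such that for every large integer $n$ there is a core $D_n$ with $|D_n\triangle B|\ge c/n$ for all disks $B$, and with the following properties.
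\begin{itemize}
\item[(i)] The pair $(B(0,1),D_n)$ belongs to $\Kcal(L)$ and has $\ef\le\en\le e^{-cn}$.
\item[(ii)] If $\mu_m\ne\mu_s$, then some pair $(\GO_n,D_n)\in\Kcal(L)$ has $\ef\le\exp(-e^{cn})$.
\end{itemize}
\end{thm}

To our knowledge no stability estimate for neutral coated inclusions was known before. For the determination of an inclusion from boundary measurements, estimates by an unspecified power of $1/|\log\epsilon|$ are known \cite{ADMR}, and a logarithm is in general necessary \cite{DR}. Double logarithmic estimates also occur there, and have sometimes been improved to single ones later \cite{MRV}. In the present problem no such improvement is possible. A corrugation of the core of size $1/n$ produces a disturbance of size $e^{-cn}$ at $\p\GO$, and a much finer corrugation of $\p\GO$ can cancel exponentially many multipoles of that disturbance.

The proof of Theorem \ref{thm:stab} builds on two earlier ideas. As in \cite{Kang}, the field in the core is controlled through the Dirichlet problem for an auxiliary Lam\'e system; ours is elliptic for all moduli. As in \cite{MS}, the shape is recovered from the Laurent coefficients of a conformal map of an annulus onto the shell. To obtain the sharp rates we must also show that this map does not stretch arcs of length $1/|\log\epsilon|$ by more than a constant factor. This fails for general Lipschitz domains, and we deduce it from near neutrality.

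Section \ref{sec:sol} contains the properties of the solution that we need. Theorem \ref{thm:stab} is proved in section \ref{sec:stab} and Theorem \ref{thm:sharp} in section \ref{sec:sharp}.

\section{Properties of the solution}\label{sec:sol}

We identify $\Rbb^2$ with $\Cbb$ and write $\p=\p/\p z$, $\pb=\p/\p\bar z$ and $\varrho(z)=\dist(z,\p D\cup\p\GO)$. The letters $C,c$ denote positive constants, and $\alpha\in(0,1)$ an exponent, which depend only on $L$ and the moduli.

\subsection{A first order system}

Let $U=u_1+iu_2$ and $V=U-z$. The equation in \eqref{main} reads
\beq\label{lame}
\pb(\kappa\re\p U)+\p(\mu\,\pb U)=0 .
\eeq
Hence there is $T\in H^1_{\rm loc}(\Cbb)$ such that
\beq\label{system}
\p T=2\kappa\re\p U,\qquad \pb T=-2\mu\,\pb U .
\eeq
We normalize it so that $T-2\kappa_mz\to0$ at infinity. Our main tool is the function
$$
W=2\mu_sV+T-2\kappa_mz .
$$
In terms of $W$, the system \eqref{system} becomes
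\beq\label{W}
\pb W=2(\mu_s-\mu)\pb U,\qquad \p U=a+\lambda\,\p W+\nu\,\ol{\p W},
\eeq
where the piecewise constant coefficients are given by
$$
a=\frac{\mu_s+\kappa_m}{\mu_s+\kappa},\qquad \lambda+\nu=\frac1{2(\mu_s+\kappa)},\qquad \lambda-\nu=\frac1{2\mu_s}.
$$
Their values in the three phases carry the subscripts $c,s,m$. Note that $W$ is analytic in the shell, that $a_m=1\ne a_s$, and that $\gamma=(a_c-a_s)/(1-a_s)$.

Neither condition in \eqref{hypo} can simply be dropped. If the three bulk moduli are equal, every shape is neutral. If $\mu_c=\mu_s$ and $\gamma>1$, take confocal ellipses with $|\GO|=\gamma|D|$. The decaying solution of $\p V=(a_s-1)(\chi_\GO-\gamma\chi_D)$ vanishes outside $\GO$ by MacLaurin's theorem, and \eqref{W} holds with $W=0$. So these ellipses are neutral.

If $\widetilde U$ and $\widetilde T$ have gradients in $L^2(\Cbb)$, then
\beq\label{energy}
\|\nabla\widetilde U\|_{2}\le C\big(\|\p\widetilde T-2\kappa\re\p\widetilde U\|_{2}+\|\pb\widetilde T+2\mu\,\pb\widetilde U\|_{2}\big).
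\eeq
To see this, take the real part of the identity $\int\p\widetilde T\,\ol{\p\widetilde U}=\int\pb\widetilde T\,\ol{\pb\widetilde U}$ and use $\|\p\widetilde U\|_2=\|\pb\widetilde U\|_2$. In particular, $\|\nabla V\|_2\le C$.

In the matrix we have the Kolosov--Muskhelishvili representation \cite{Musk}
\beq\label{KM}
V=k\varphi-z\ol{\varphi'}-\ol\psi,\qquad T-2\kappa_mz=2\mu_m\big(\varphi+z\ol{\varphi'}+\ol\psi\big),
\eeq
where $k=1+2\mu_m/\kappa_m>1$, and $\varphi,\psi$ are analytic and vanish at infinity. Since $\p V=k\varphi'-\ol{\varphi'}$ and $\pb V=-z\ol{\varphi''}-\ol{\psi'}$, the $L^2$ norm of $\nabla V$ on $\{4<|z|<5\}$ bounds $\varphi'$ and $\psi'$ on $|z|=9/2$. The Laurent series and the interior estimates for the Lam\'e system then give
\beq\label{far}
\sup_{|z|\ge5}\big(|V|+|W|\big)\le C\|\nabla V\|_{L^2(\{4<|z|<5\})}\le C\ef .
\eeq

\subsection{The modulus of continuity}

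Put $E(\rho)=\rho+\sup_{|z-z'|\le\rho}|U(z)-U(z')|$.

\begin{lem}\label{lem:holder}
We have $E(1)\le C$, and $|V|+|W|\le C$ in $\Cbb$. If $0<\rho\le\rho'\le1$ and $B$ is any disk of radius $\rho$, then
$$
E(\rho)\le C(\rho/\rho')^\alpha E(\rho'),\qquad \osc_BW+\|\nabla W\|_{L^2(B)}\le CE(\rho).
$$
\end{lem}

\pf For any constant $b$, a cutoff and Korn's inequality give
$$
\int_{B(z,\rho)}|\nabla U|^2\le\frac C{\rho^2}\int_{B(z,2\rho)\setminus B(z,\rho)}|U-b|^2 .
$$
Let $E_1(\rho)=\rho+\sup_z\|\nabla U\|_{L^2(B(z,\rho))}$. The inequality above shows that $E_1\le CE$. Combined with Poincar\'e's inequality on the annulus, it also gives $E_1(\rho)\le C(\rho/\rho')^\alpha E_1(\rho')$ by the hole-filling argument. Since $|\nabla W|\le C(1+|\nabla U|)$, Morrey's lemma bounds the oscillations of $U$ and $W$ on $B$ by $CE_1(\rho)$. So $E$ and $E_1$ are comparable. The uniform bounds follow from $\|\nabla V\|_2\le C$ and the first inequality in \eqref{far}. \qed

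\subsection{The solution in the core}

We use the following theorem of Dahlberg, Kenig, Pipher and Verchota \cite{DKPV}. Let $F$ solve a real, symmetric, strongly elliptic, homogeneous second order system with constant coefficients in a bounded simply connected Lipschitz domain $G$. Let $z_G\in G$ be at distance comparable to ${\rm diam}\,G$ from $\p G$. Then
\beq\label{area}
\int_G|\nabla F|^2\dist(z,\p G)\,dA\ \approx\ \int_{\p G}\big|(F-F(z_G))^*\big|^2ds,
\eeq
where $^*$ denotes the non-tangential maximal function. The constants depend only on the system and on the scale invariant Lipschitz character of $G$.

Below, $\|\cdot\|_{\BMO}$ is the seminorm of bounded mean oscillation with respect to arc length.

\begin{lem}\label{lem:core}
Suppose that $\mu_c\ne\mu_s$, and let $s=\max_{\p D}|W|$. Then
$$
|\nabla U|\le C(1+s/\varrho)\ \text{ in }D,\qquad \|U-a_cz\|_{\BMO(\p D)}\le Cs .
$$
\end{lem}

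\pf By \eqref{W}, the function $\Phi=W-2(\mu_s-\mu_c)(U-a_cz)$ is analytic in $D$, and
$$
\Phi'=e_1\re\p W+ie_2\im\p W,\qquad e_1=\frac{\mu_c+\kappa_c}{\mu_s+\kappa_c},\quad e_2=\frac{\mu_c}{\mu_s}.
$$
Here $e_1\ne e_2$. If $e_1>e_2$, the equation $\pb\Phi'=0$ says that $W$ solves \eqref{lame} with shear modulus $e_2$ and bulk modulus $e_1-e_2$. If $e_1<e_2$, it says that $iW$ solves \eqref{lame} with shear modulus $e_1$ and bulk modulus $e_2-e_1$. Thus $F=W$ or $F=iW$ solves a Lam\'e system $\mathcal LF=0$ with positive moduli.

We claim that
\beq\label{maxp}
|W|\le Cs\quad\text{in }D .
\eeq
This is the weak maximum principle, and we prove it following Dahlberg and Kenig \cite{DK}. By exhausting $D$ with smooth domains of comparable Lipschitz character, we may assume that $\p D$ and $F$ are smooth. Fix $z_0\in D$ and put $d=\dist(z_0,\p D)$. Let $f$ be smooth and supported in $B(z_0,d/2)$, with $\|f\|_2\le1/d$. Let $v\in H^1_0(D)$ solve $\mathcal Lv=f$, and extend it by zero.

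The complement of $D$ fills a fixed fraction of each annulus $\{r<|z-z_0|<2r\}$ with $r\ge d$. So Poincar\'e's inequality gives $\|\nabla v\|_2\le C$. Together with a cutoff, it also bounds the Dirichlet integral of $v$ on $\{|z-z_0|>2r\}$ by a multiple of that on the annulus. Hole filling yields
$$
\|\nabla v\|_{L^2(\{|z-z_0|>r\})}\le C(d/r)^\alpha .
$$
Since $\nabla v=\p_\Bn v\otimes\Bn$ on $\p D$, Rellich's identity gives
$$
\int_{\p D\cap B(x,r)}|\nabla v|^2ds\le\frac Cr\int_{B(x,2r)}|\nabla v|^2dA
$$
whenever $x\in\p D$, $r\le c$ and $f=0$ in $B(x,2r)$. Hence the integral of $|\nabla v|$ over the part of $\p D$ where $2^jd\le|z-z_0|\le2^{j+1}d$ is at most $C2^{-j\alpha}$, and $\int_{\p D}|\nabla v|\,ds\le C$. By Betti's formula, $|\int F\cdot f|\le Cs$. Thus $\|F\|_{L^2(B(z_0,d/2))}\le Cds$, and \eqref{maxp} follows from the interior estimates.

These estimates now give $|\nabla W|\le Cs/\varrho$ in $D$, and the first assertion follows from \eqref{W}. An arc $I\subset\p D$ of length $r$ lies on the boundary of a subdomain $G\subset D$ with diameter comparable to $r$ and bounded Lipschitz character. Applying \eqref{area} to the harmonic function $\Phi$ and then to $F$, we obtain
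$$
\int_I|\Phi-\Phi(z_G)|^2ds\le C\int_G|\nabla W|^2\dist(z,\p G)\,dA\le Crs^2 .
$$
So $\|\Phi\|_{\BMO(\p D)}\le Cs$. Since $U-a_cz$ is a fixed multiple of $W-\Phi$, the second assertion follows. \qed

\section{Inclusions nearly neutral to the bulk field}\label{sec:stab}

\subsection{Conformal maps}

Let $\omega$ map $\Acal=\{1<|\zeta|<R\}$ conformally onto the shell, with $|\zeta|=1$ corresponding to $\p D$, and put $d(\zeta)=\dist(\zeta,\p\Acal)$. Let $\widetilde\omega$ map $\{|\zeta|>1\}$ conformally onto $\Cbb\setminus\ol\GO$, fixing infinity. Both maps extend continuously to the boundary.

Let $f$ be one of these maps and $\xi$ a boundary point of its domain. For $0<t\le c$, the \emph{box of size $t$} at $\xi$ is the image under $f$ of the points of the closed domain within distance $t$ of $\xi$. We use the following classical facts.
\begin{itemize}
\item[(C1)] We have $1+c\le R\le C$ and $d(\zeta)|\omega'(\zeta)|\approx\varrho(\omega(\zeta))$. Moreover, $|\omega'|\ge c$ on $|\zeta|=\sqrt R$.
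\item[(C2)] The diameter of the box of size $t$ at $\xi$ is comparable to $t|f'(\xi_t)|$, where $\xi_t$ is the point of the domain at radial distance $t$ from $\xi$. For $K\ge1$, the diameter of the box of size $t/K$ at $\xi$ is at most $CK^{-\alpha}$ times as large.
\item[(C3)] On each boundary circle $|f'|$ is an $A_\infty$ weight. Hence $\|f'\|_{L^p}\le C$ there for some $p>1$, and composition with $f$ or $f^{-1}$ changes $\BMO$ seminorms by at most a constant factor.
\end{itemize}
For Riemann maps these come from Koebe's theorem, the distortion estimates for quasidisks and Lavrentiev's theorem; see \cite[Chapters 1, 5 and 7]{Pom} and \cite{Jones}. They carry over to $\omega$ with uniform constants. Indeed, near each circle $\omega$ is a Riemann map composed with a map of circles, and the latter extends univalently by reflection to an annulus of definite width. For the facts on $\BMO$ and Carleson measures used below, see \cite{Garnett}.

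\subsection{The main estimate}

All three parts of Theorem \ref{thm:stab} will follow from the next proposition.

\begin{prop}\label{prop:main}
Assume \eqref{hypo}, let $(\GO,D)\in\Kcal(L)$, and let $N$ be sufficiently large in terms of $L$ and the moduli. Suppose that $|W|\le e^{-N}$ on $\p\GO$. Suppose also that there is a function $\Psi$, continuous on $\Cbb\setminus\GO$ and anti-analytic in the matrix, such that
$$
|V-\Psi|\le1/N\ \text{ in }\Cbb\setminus\GO,\qquad |\Psi(z)|\le e^{-N}\ \text{ for }|z|\ge5 .
$$
Then $\gamma>1$, and there are $b$ and $r$ such that
$$
|D\triangle B(b,r)|+|\GO\triangle B(b,\sqrt\gamma\,r)|\le C/N .
$$
The Hausdorff distances from $\p D$ and $\p\GO$ to the corresponding circles are at most $C(\log N)/N$.
\end{prop}

\pf Let $\ell$ be the supremum of the diameters of all boxes of size $1/N$, and put $\eta=E(\ell)$. Since $CN$ such boxes cover $\p D$, we have from (C2) and Lemma \ref{lem:holder} that
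\beq\label{apriori}
c/N\le\ell\le\eta\le CN^{-\alpha^2}.
\eeq
In Steps 1--3 we estimate the shape in terms of $\eta$. In Step 4 we use these estimates to show that $\eta\le C/N$.

\medskip\noindent{\sl Step 1. The sizes of $W$ and $V$.}
The function $g=W\circ\omega$ is analytic in $\Acal$. Let $s$ be the larger of $1/N$ and $\max_{|\zeta|=1}|g|$. Since $e^{-N}\le se^{-N/2}$, Hadamard's three circles theorem gives $|g(\zeta)|\le se^{-cN(|\zeta|-1)}$. In particular, $|g|\le e^{-c}s$ on $|\zeta|=1+1/N$. The oscillation of $W$ on a box of size $1/N$ is at most $C\eta$, so $s\le e^{-c}s+C\eta$. Therefore
\beq\label{gdecay}
|g(\zeta)|\le C\eta\,e^{-cN(|\zeta|-1)},\qquad\zeta\in\ol\Acal .
\eeq
Choose $R_1\le C$ so that $|\widetilde\omega(\zeta)|\ge5$ for $|\zeta|\ge R_1$. The oscillation of $\Psi$ on an exterior box of size $1/N$ is at most $\eta+2/N$. So the same argument applies to $\ol\Psi\circ\widetilde\omega$ on $1\le|\zeta|\le R_1$, and gives
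\beq\label{Vsmall}
|V|\le C\eta\quad\text{in }\Cbb\setminus\GO .
\eeq
From \eqref{gdecay} and Lemma \ref{lem:core} we also have
\beq\label{coresmall}
|\nabla U|\le C(1+\eta/\varrho)\ \text{ in }D,\qquad\|U-a_cz\|_{\BMO(\p D)}\le C\eta .
\eeq

By Stokes' theorem, the integrals $\int_\GO\p V$, $\int_D\p W$ and $\int_{\GO\setminus D}\p W$ are $O(\eta)$. Integrating the second equation of \eqref{W} over $\GO$, we find that $|\GO|=\gamma|D|+O(\eta)$. Since $|\GO|-|D|\ge c$, it follows that $\gamma>1$.

\medskip\noindent{\sl Step 2. An anti-analytic function in $\Acal$.}
Let
$$
y=\frac{(U-a_sz)\circ\omega}{1-a_s}.
$$
By \eqref{W}, $|\p y|\le C|g'|$. We claim that
\beq\label{carleson}
|\p y|\le C\eta\,\frac{e^{-cNd}}{d}\ \text{ in }\Acal,\qquad\int_{B\cap\Acal}|\p y|\,dA\le C\eta t
\eeq
for every disk $B$ of radius $t$, where $d=d(\zeta)$. The first bound follows from \eqref{gdecay} and Cauchy's estimate. In view of it, we need to prove the second only for disks centered on $\p\Acal$. If $t\le1/N$, we use the Cauchy--Schwarz inequality, the conformal invariance of the Dirichlet integral of $W$, and Lemma \ref{lem:holder}. If $t>1/N$, we cover the part of $B\cap\Acal$ where $d\le1/(2N)$ by $CNt$ such disks of radius $1/N$, and integrate the first bound over the rest. This proves \eqref{carleson}.

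Define
$$
\Gamma(\zeta)=\frac1\pi\int_\Acal\frac{\p y(\xi)}{\bar\zeta-\bar\xi}\,dA(\xi).
$$
Then $y-\Gamma$ is anti-analytic in $\Acal$ and has a finite Dirichlet integral. We claim that
\beq\label{Gamma}
\osc_{B(\zeta,d(\zeta)/4)}\Gamma\le C\eta\quad(\zeta\in\Acal),\qquad\|\Gamma\|_{\BMO}\le C\eta\ \text{ on both circles}.
\eeq
Given a disk $B$ of radius $t$, let $\Gamma_B$ be the contribution of the doubled disk $2B$ to $\Gamma$. Summing \eqref{carleson} over dyadic annuli gives $|\nabla(\Gamma-\Gamma_B)|\le C\eta/t$ in $B$. If $B=B(\zeta,d(\zeta)/4)$, the first bound in \eqref{carleson} gives $|\Gamma_B|\le C\eta$.

Now let $B$ be centered on one of the circles, let $\phi$ be a bounded function on that circle, and put $\mathcal C\phi(\xi)=\int\phi(\zeta)(\zeta-\xi)^{-1}ds(\zeta)$. By \eqref{carleson} and Carleson's embedding theorem,
$$
\Big|\int\Gamma_B\ol\phi\,ds\Big|\le\Big(\int_{2B\cap\Acal}|\p y|\Big)^{1/2}\Big(\int_\Acal|\mathcal C\phi|^2|\p y|\Big)^{1/2}\le C\eta\,t^{1/2}\|\phi\|_{L^2}.
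$$
So $\int|\Gamma_B|^2ds\le C\eta^2t$ on that circle, and \eqref{Gamma} is proved.

\medskip\noindent{\sl Step 3. The Laurent coefficients.}
By \eqref{Vsmall}, \eqref{coresmall} and \eqref{Gamma},
\beq\label{bdry}
y-\Gamma=\gamma\omega+f_1\ \text{ on }|\zeta|=1,\qquad y-\Gamma=\omega+f_2\ \text{ on }|\zeta|=R,
\eeq
where $\|f_1\|_{\BMO}+\|f_2\|_{\BMO}\le C\eta$. In particular, the Fourier coefficients $\hat f_1(j)$ and $\hat f_2(j)$ are $O(\eta)$ for $j\ne0$. Write $\omega=\sum b_j\zeta^j$ and $y-\Gamma=\sum s_j\bar\zeta^{-j}$. Then $s_j=\gamma b_j+\hat f_1(j)$ and $R^{-j}s_j=R^jb_j+\hat f_2(j)$, so that
\beq\label{laurent}
(R^{2j}-\gamma)b_j=\hat f_1(j)-R^j\hat f_2(j).
\eeq
Let $j_0$ minimize $|\log(R^{2j}/\gamma)|$. For $j\ne j_0$ this quantity is at least $\log R$, so $|R^{2j}-\gamma|\ge c\max(1,R^{2j})$. Hence $|b_j|\le C\eta\min(1,R^{-j})$ for $j\ne0,j_0$, and
$$
|\omega'-j_0b_{j_0}\zeta^{j_0-1}|\le C\eta\quad\text{on }|\zeta|=\sqrt R .
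$$
On this circle $|\omega'|\ge c$. Also $\omega'$ has winding number zero there, since the image is a positively oriented Jordan curve. By Rouch\'e's theorem, $j_0=1$ and $|b_1|\ge c$. Now \eqref{laurent} gives $R^2=\gamma+O(\eta)$ and
$$
R^jb_j=-\hat f_2(j)+O(\eta R^{-j})\quad(j\ge2),\qquad b_j=-\gamma^{-1}\hat f_1(j)+O(\eta R^{j})\quad(j\le-1).
$$
Put $\omega_*=\omega-b_0-b_1\zeta$ and $y_*=y-\Gamma-\gamma b_1/\bar\zeta$. The Riesz projections are bounded on $\BMO$, so
\beq\label{bmo}
\|\omega_*\|_{\BMO}\le C\eta\quad\text{on both circles}.
\eeq
By \eqref{bdry} and $R^2=\gamma+O(\eta)$, the same is true of $y_*$. In Cauchy's formula for the derivative, a constant may be subtracted on each circle. We thus obtain
\beq\label{bloch}
|\omega'-b_1|+|\nabla y_*|\le C\eta/d\quad\text{in }\Acal .
\eeq
We have $\omega_*=O(\eta)$ on $|\zeta|=\sqrt R$. Integrating \eqref{bloch} up to distance $1/N$ from $\p\Acal$, and then using the definition of $\ell$, we get
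\beq\label{sup}
|\omega_*|\le C\eta\log N\quad\text{in }\ol\Acal .
\eeq
This is small by \eqref{apriori}. In particular, $b_0\in D$ and $\varrho(b_0)\ge c$.

We pass to $\widetilde\omega$. On $|\zeta|=R$ we have
$$
\log|\omega-b_0|=\log|b_1R|+\log|1+\omega_*/(b_1\zeta)| .
$$
Since $\omega_*$ is small and has mean zero, \eqref{bmo} shows that this function has $\BMO$ seminorm at most $C\eta$. By (C3), the same holds for $\log|\widetilde\omega-b_0|$ on the unit circle. The latter is the boundary value of the real part of $\log((\widetilde\omega-b_0)/\zeta)$, which is analytic in $|\zeta|>1$ and at infinity. Hence $|\widetilde\omega'|\le C(1+\eta/(|\zeta|-1))$ for $1<|\zeta|\le2$. Together with \eqref{bloch} and (C2), this shows that
\beq\label{boxes}
\text{every box of size $t$ has diameter at most }C(t+\eta).
\eeq

\medskip\noindent{\sl Step 4. The size of $\eta$.}
We first show that
\beq\label{whitney}
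\osc_{B(z,\varrho(z)/100)}U\le C(\varrho(z)+\eta)
\eeq
whenever $\varrho(z)>0$. In the matrix this follows from \eqref{Vsmall}, and in the core from \eqref{coresmall}. If $z=\omega(\zeta)$ is in the shell, Koebe's theorem places the preimage of the disk in $B(\zeta,d(\zeta)/4)$. There $y=y_*+\Gamma+\gamma b_1/\bar\zeta$ oscillates by at most $C(d(\zeta)+\eta)$, by \eqref{Gamma} and \eqref{bloch}. Moreover, \eqref{bloch} and (C1) give
$$
d(\zeta)\le C\big(d(\zeta)|\omega'(\zeta)|+\eta\big)\le C(\varrho(z)+\eta).
$$
This proves \eqref{whitney}.

We deduce that, for $2\le K\le c/\ell$,
\beq\label{chain}
E(K\ell)\le C(K\ell+\eta\log K).
\eeq
Let $|z-z'|\le K\ell$. By inserting a point of an interface, we may assume that $z$ and $z'$ lie in the closure of one phase. If $\varrho(z)>100K\ell$, then \eqref{whitney} and the interior gradient estimate give $|U(z)-U(z')|\le C(K\ell+\eta)$. Otherwise both points lie in one coordinate patch, and we move them vertically into the phase through a distance $CK\ell$. Along the initial piece of length $\ell$ of each path, $U$ changes by at most $\eta$. The rest of the two paths, and the segment joining their ends, are covered by $C\log K$ disks as in \eqref{whitney} whose radii add up to at most $CK\ell$. This proves \eqref{chain}.

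By Lemma \ref{lem:holder} and \eqref{chain},
$$
\eta\le CK^{-\alpha}(K\ell+\eta\log K).
$$
Taking for $K$ a large constant, which is allowed for large $N$, we obtain $\eta\le C\ell$. Then (C2) and \eqref{boxes}, with $t=K/N$, give
$$
\ell\le CK^{-\alpha}(K/N+\ell),\qquad1\le K\le cN .
$$
A second choice of a large constant $K$ yields $\ell\le C/N$. Hence $\eta\le C/N$.

\medskip\noindent{\sl Step 5. The disks.}
Take $b=b_0$ and $r=|b_1|$. The assertion on the Hausdorff distances follows from \eqref{sup} and $R^2=\gamma+O(\eta)$. The divergence theorem gives
$$
|D\triangle B(b,r)|=\int_{\p D}\frac{\big||z-b|^2-r^2\big|}{2|z-b|^2}\,(z-b)\cdot\Bn\,ds\le C\int_{|\zeta|=1}|\omega_*||\omega'|\,ds .
$$
By H\"older's inequality, (C3), \eqref{bmo} and the John--Nirenberg inequality, the last integral is at most $C\eta$. In the same way $|\GO\triangle B(b,Rr)|\le C\eta$. Since $R=\sqrt\gamma+O(\eta)$, the proposition follows. \qed

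\subsection{Proof of Theorem \ref{thm:stab}}

(i) Let $\en\le\epsilon$, where $\epsilon>0$ is small. In the matrix we have $|\nabla W|\le C|\nabla V|\le C\epsilon/\varrho$. Given a point of $\p\GO$, there is a path in the matrix from $|z|=5$ to within distance $\epsilon$ of it, along which $\int ds/\varrho\le C|\log\epsilon|$. By \eqref{far} and Lemma \ref{lem:holder},
$$
|W|\le C\epsilon|\log\epsilon|+C\epsilon^\alpha\quad\text{on }\p\GO .
$$
So Proposition \ref{prop:main} applies with $\Psi=0$ and $N=\frac\alpha2|\log\epsilon|$.

(ii) Let $\ef\le\epsilon$. If $B(z,4r)$ lies in the matrix, the three spheres inequality for the Lam\'e system \cite{AM} gives, for some fixed $\theta\in(0,1)$,
$$
\sup_{B(z,2r)}|V|\le C\Big(\sup_{B(z,r)}|V|\Big)^\theta\Big(\sup_{B(z,4r)}|V|\Big)^{1-\theta}.
$$
Let $t$ be small. Any point of the matrix with $\varrho\ge t$ is reached from $\{|z|\ge3\}$ by a chain of at most $C|\log t|$ such disks. Since $|V|\le C$, we have $|V|\le C\epsilon^{t^{C_1}}$ at such points, for some constant $C_1$. Lemma \ref{lem:holder} then gives $\en\le C(t^\alpha+\epsilon^{t^{C_1}})$. Choosing $t^{C_1}=|\log\epsilon|^{-1/2}$, we obtain $\en\le C|\log\epsilon|^{-c}$. So (ii) follows from (i).

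(iii) Let $\ef\le\epsilon$ and $\mu_m=\mu_s$. By \eqref{W}, the function $W$ is analytic in all of $\Cbb\setminus\ol D$. It is bounded, and $|W|\le C\epsilon$ for $|z|\ge5$. Since $\dist(D,\p\GO)\ge1/L$, the two constants theorem and Cauchy's estimate give $|W|+|zW'|\le C\epsilon^{c}$ in $\Cbb\setminus\GO$, with $c<1$. By \eqref{W} again,
$$
\Psi=V-\lambda_mW-\nu_mz\ol{W'}
$$
is anti-analytic in the matrix. So Proposition \ref{prop:main} applies with $N=\frac c2|\log\epsilon|$. \qed

\section{Optimality of the rates}\label{sec:sharp}

In this section $\gamma>1$, and we fix $r_1\in(\gamma^{-1/2},1)$. All domains will be invariant under conjugation and under the rotation by $2\pi/n$, where $n$ is large. By uniqueness, the solution has the same symmetries. So in \eqref{KM} we have $\varphi=\sum p_lz^{1-l}$ and $\psi=-\sum q_lz^{-1-l}$ outside any centered disk containing the inclusion, that is,
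\beq\label{multipole}
V=\sum_{l}\Big(p_l\big(kz^{1-l}+(l-1)z\bar z^{-l}\big)+q_l\bar z^{-l-1}\Big).
\eeq
Here and below $l$ and $j$ run over non-negative multiples of $n$. The coefficients are real, and $p_0=0$.

\subsection{A corrugated core}

Let $G_n=\{re^{i\theta}:0\le r<1+n^{-1}\cos n\theta\}$. Let $(U_n,T_n)$ be the solution for the bulk field when $G_n$ is filled with the core material and the rest of the plane with the shell material. It has an expansion of the form \eqref{multipole}, and we denote its coefficient $q_0$ by $\tau_n$. For the unit disk, the radial solution has the coefficient
$$
\frac{\kappa_s-\kappa_c}{\mu_s+\kappa_c}=\frac{\gamma(1-a_s)}{a_s},
$$
and $\tau_n$ tends to this number by \eqref{energy}. So we may define $t_n>0$ by $a_s\tau_nt_n^2=1-a_s$, and then $t_n\to\gamma^{-1/2}$. Put
$$
D_n=t_nG_n,\qquad(U^0,T^0)(z)=a_st_n\,(U_n,T_n)(z/t_n).
$$
The norms $\|\nabla(U_n-z)\|_2$ are bounded, and all other multipoles of $U_n$ have $l\ge n$. Hence there is $\sigma>0$ such that
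\beq\label{U0}
U^0=a_sz+\frac{1-a_s}{\bar z}+O(e^{-\sigma n}),\qquad2\mu_sU^0+T^0=2(\mu_s+\kappa_m)z+O(e^{-\sigma n})
\eeq
in $C^2(\{r_1\le|z|\le2\})$. We decrease $\sigma$ so that $r_1\le e^{-\sigma}$.

We have $|D_n\triangle B|\ge c/n$ for every disk $B$. Indeed, we may assume that the center and the radius of $B$ are within $C/n$ of $0$ and $t_n$. The polar radius of $\p B$ is then a trigonometric polynomial of degree one, up to $O(n^{-2})$. It remains to integrate the difference of the two polar radii against $\cos n\theta$.

\subsection{Perturbation of the outer boundary}

Let $A=e^{-\sigma n/3}$, and let $J$ be the largest multiple of $n$ not exceeding $A^{-1/100}$. We consider $\GO_h=\{re^{i\theta}:0\le r<1+h(\theta)\}$, where
\beq\label{h}
h(\theta)=h_0+2\sum_{0<l\le4J}h_l\cos l\theta,\qquad h_l\in\Rbb,\quad\sum_l|h_l|\le2A .
\eeq
For large $n$ all pairs $(\GO_h,D_n)$ belong to one class $\Kcal(L)$. Define
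$$
\beta_0=-2(1-a_s)\frac{\mu_s+\kappa_m}{\mu_m+\kappa_m},\qquad\beta_l=\beta=\frac{-2(1-a_s)}{1-2\lambda_s(\mu_s-\mu_m)}\quad(l>0).
$$
Since $2\lambda_s\mu_s<1$, these numbers are finite and non-zero.

\begin{lem}\label{lem:first}
Let $V$ correspond to $(\GO_h,D_n)$, and let $V^1=\sum_l\beta_lh_l\bar z^{-l-1}$. Then
$$
\|\nabla(V-V^1)\|_{L^2(\Cbb\setminus\GO_h)}\le CJ^3A^2 .
$$
\end{lem}

\pf We construct an approximate solution of \eqref{system}. Outside $\GO_h$ we take $(U^+,T^+)=(z+V^1,\,2\kappa_mz-2\mu_mV^1)$, which solves \eqref{system} there. Put $w_l=2(\mu_s-\mu_m)\beta_lh_l$ and $w_*=w_0/(2\mu_s+2\kappa_m)$, and let
\begin{align*}
U^1&=\sum_{l>0}\Big(\lambda_sw_lz^{l+1}+\nu_s(l+1)w_l(|z|^2-1)\bar z^{l-1}+2(1-a_s)h_l\bar z^{l-1}\Big),\\
T^1&=\sum_{l>0}w_lz^{l+1}-2\mu_sU^1 .
\end{align*}
Differentiation shows that $(U^1,T^1)$ solves \eqref{system} with the moduli of the shell. Inside $\GO_h$ we take
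$$
(U^-,T^-)=(1+w_*)(U^0,T^0)+(U^1,T^1).
$$
This pair solves \eqref{system} in the shell. In $D_n$ its residual is at most $CJ^2Ar_1^{n-2}\le CA^3$.

We now compare the two pairs, omitting the errors in \eqref{U0}, which are $O(A^3)$. First,
$$
(2\mu_sU^++T^+)-(2\mu_sU^-+T^-)=\sum_lw_l\big(\bar z^{-l-1}-z^{l+1}\big),
$$
which vanishes on the unit circle. Second,
$$
U^+-U^-=(1-a_s)(z-1/\bar z)+\big(V^1-w_*U^0-U^1\big).
$$
On $\p\GO_h$ the first term is $2(1-a_s)he^{i\theta}+O(h^2)$. By the choice of the $\beta_l$, the second term equals $-2(1-a_s)he^{i\theta}$ on the unit circle. So Taylor's formula in $r$ and \eqref{h} show that $U^+-U^-$ and $T^+-T^-$, restricted to $\p\GO_h$, have $C^1$ norms at most $CJ^3A^2$ as functions of $\theta$.

We add these two functions of $\theta$ to $(U^-,T^-)$, after multiplying them by a fixed cutoff in $r$ which vanishes for $r\le r_1$ and equals $1$ near $r=1$. The resulting pair is in $H^1_{\rm loc}(\Cbb)$ and solves \eqref{system} up to a residual of $L^2$ norm at most $CJ^3A^2$. The lemma follows from \eqref{energy}. \qed

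\subsection{Proof of Theorem \ref{thm:sharp}}

(i) Take $h=0$. By Lemma \ref{lem:first} and the interior estimates, $|\nabla V|\le CA/(|z|-1)$ for $|z|>1$. By \eqref{far}, $|V|\le CA$ for $|z|\ge5$. Integrating down to $|z|=1+A$ and using Lemma \ref{lem:holder}, we obtain $\en\le CA|\log A|+CA^\alpha\le e^{-cn}$.

(ii) Let $M=3J$. We fix $h_M=A$ and regard
\beq\label{cube}
h_l\in[-A^{3/2},A^{3/2}]\quad(0\le l\le J),\qquad h_{M+l}\in[-A^{5/4},A^{5/4}]\quad(0<l\le J)
\eeq
as unknowns. All other coefficients are zero, so \eqref{h} holds for large $n$. We shall choose the unknowns so that $p_l=q_l=0$ for all $l\le J$.

We begin with $q_l$. By Lemma \ref{lem:first}, there is a circle of radius between $1+1/J$ and $1+2/J$ on which $\nabla(V-V^1)$ has $L^2$ norm at most $CJ^4A^2$. By \eqref{multipole},
\begin{align*}
\p(V-V^1)&=\sum_l(l-1)p_l\big(\bar z^{-l}-kz^{-l}\big),\\
\pb(V-V^1)&=-\sum_l\big(l(l-1)p_l|z|^2+(l+1)(q_l-\beta_lh_l)\big)\bar z^{-l-2}.
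\end{align*}
Taking Fourier coefficients on that circle, we first get $(l-1)p_l=O(J^4A^2)$ for $l\le J$, and then
\beq\label{ql}
q_l=\beta_lh_l+O(J^4A^2),\qquad0\le l\le J .
\eeq

The coefficients $p_l$ are of second order in $h$, and we need their leading term. Let $0<l\le J$ and $S=B(0,1+5A)\setminus\GO_h$. By \eqref{KM},
$$
\int_{|z|=1+5A}Wz^{l-2}dz=4\pi i(k\mu_s+\mu_m)p_l .
$$
Since $|W|\le C$, the same integral over $|z|=r_1$ is $O(r_1^n)=O(A^3)$. So Stokes' theorem and \eqref{W} give
\beq\label{stokes}
\pi(k\mu_s+\mu_m)p_l=(\mu_s-\mu_m)\int_Sz^{l-2}\,\pb V\,dx_1dx_2+O(A^3).
\eeq
As $|S|\le CA$, Lemma \ref{lem:first} allows us to replace $V$ by $V^1$ in this integral, with an error $O(J^3A^{5/2})$. We have
$$
z^{l-2}\,\pb V^1=-\sum_j(j+1)\beta_jh_j\,r^{l-j-4}e^{i(j+l)\theta}.
$$
Replacing all powers of $r$ by $1$ costs a further $O(J^2A^3)$. Since $j+l>0$, the integral in \eqref{stokes} equals, up to $O(J^3A^{5/2})$,
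$$
-\sum_j(j+1)\beta_jh_j\int_0^{2\pi}(5A-h(\theta))e^{i(j+l)\theta}d\theta=2\pi\sum_j(j+1)\beta_jh_jh_{j+l}.
$$
The terms with $j>M$ add up to $O(J^2A^{5/2})$. If $j<M$ and $h_j\ne0$, then $j+l\le2J<M$, so these terms add up to $O(J^2A^3)$. Only $j=M$ remains, and therefore
\beq\label{pl}
p_l=\frac{2(\mu_s-\mu_m)\beta}{k\mu_s+\mu_m}\,(M+1)A\,h_{M+l}+O(J^3A^{5/2}),\qquad0<l\le J .
\eeq

The coefficient in \eqref{pl} is non-zero because $\mu_m\ne\mu_s$. Recall that $J\le A^{-1/100}$. For large $n$, \eqref{ql} shows that $q_l$ has opposite signs on the two faces $h_l=\pm A^{3/2}$ of the parallelepiped \eqref{cube}. Likewise, \eqref{pl} shows that $p_l$ has opposite signs on the faces $h_{M+l}=\pm A^{5/4}$. The coefficients depend continuously on $h$, by \eqref{energy} and dominated convergence. By the Poincar\'e--Miranda theorem, there is an $h$ in \eqref{cube} for which $p_l=q_l=0$ for all $l\le J$.

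Let $\GO_n=\GO_h$ for this $h$. The functions $\varphi$ and $\psi$ are bounded by $C$ on $|z|=2$, and vanish at infinity to order at least $J$. By the Schwarz lemma, $\ef\le CJ(2/3)^J$. Since $J\ge\frac12e^{\sigma n/300}$, we conclude that $\ef\le\exp(-e^{cn})$ for large $n$. \qed

\section*{Conclusion}

Under the conditions \eqref{hypo}, a Lipschitz coated inclusion which is nearly neutral to the bulk field is close in area to concentric disks, and we have found the exact order of this closeness. For far-field data it is logarithmic if $\mu_m=\mu_s$ and double logarithmic otherwise. For the Hausdorff distance, the bound in Proposition \ref{prop:main} exceeds the deviation of our examples by the factor $\log N$, and we do not know whether this factor is needed. Our proof depends on conformal maps, so the optimal rates in three dimensions remain to be found. The question raised in \cite{Kang}, whether a coated inclusion can be neutral to a shear field, is not settled here.

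\end{document}
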